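# The Computational Complexity of Kakutani Fixed Points: A Direct Reduction to Brouwer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadimitriou, Vlatakis-Gkaragkounis and Zampetakis proved that finding an approximate Kakutani fixed point is PPAD-complete when the correspondence is given by a projection, strong separation, or weak separation oracle. Their proof computes approximate projections with the ellipsoid method and then shows that these vary almost continuously. We give a short proof of the same theorem that needs neither step.

1. **Fixed points.** We reduce directly to Brouwer's problem by interpolating the raw answers of the oracle, with one query per grid point.
2. **Violations.** We do not assume that the correspondence is Lipschitz or that its values contain a ball. When the reduction finds no fixed point, it returns a violation in the format of the original problem.

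## 1 Introduction

Kakutani's theorem [Kak41] entered economics through the existence proofs of Nash [Nas50] and of Arrow and Debreu [AD54]. Its computational study began with the class PPAD, for correspondences whose values are explicitly listed polytopes [Pap94]. Applications usually describe their convex sets only implicitly. This led Papadimitriou, Vlatakis-Gkaragkounis and Zampetakis [PVZ23] to formulate the problem with separation oracles, and to prove that it is PPAD-complete.

Their inclusion proof colors a grid according to the direction from $x$ to its projection on $F(x)$, and applies Sperner's lemma. A separation oracle does not supply that projection, so three further ingredients are needed:

- an analysis of the ellipsoid method with weak oracles;
- a comparison of the projections onto inner and outer parallel bodies;
- a Hölder estimate for the computed projection.

Later work has invoked the theorem [KS24], or has combined projections with Sperner's lemma again for polytopes [BCCF24]. The linear-OPT-gate of [FHHH24] gives short inclusion proofs, but for explicitly given linear constraints. We show that the three ingredients can be dropped in the general oracle model.

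### 1.1 Our Contribution

We give a new proof of the main theorem of [PVZ23].

**Informal Theorem (Theorem 3.3 and Lemma 3.4).** *Finding Kakutani fixed points is PPAD-complete, with projection, strong separation, or weak separation oracles.*

The only outside result we use is the PPAD-completeness of Brouwer's problem. The new part is the inclusion. The hardness proof is that of [PVZ23], with boxes in place of balls.

One of the violations in [PVZ23] is *defined* in terms of an approximate projection routine. We therefore call that routine, at most twice and only after Brouwer's problem has been solved, in order to write the violation down. The inclusion proof never uses that its output is close to a projection. On instances without violations the routine is not called at all.

**Organization.** Section 2 recalls Brouwer's problem. Section 3 defines the Kakutani problems and states the results. Appendices A and B contain the complete proofs.

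### 1.2 Our Techniques

Suppose first that $F$ is known to be Lipschitz and that each value contains a ball. At every point $v$ of a fine grid, ask the oracle whether $v\in F(v)$. A negative answer comes with a hyperplane that cuts $v$ off from $F(v)$. The normals of these cuts may jump arbitrarily between neighboring grid points. Still, their piecewise linear interpolation has at most an exponential Lipschitz constant, and Brouwer's problem tolerates this.

A Brouwer fixed point gives a tiny cluster of grid points whose cuts balance: no point of the cube is well inside all of them. But the center of the ball in one value $F(v)$ is deep inside all nearby values, and hence well inside all their cuts. So one of the answers in the cluster was positive.

The full theorem needs one more idea. The prescribed violation tests a point $w$ that we cannot choose, and $w$ may lie on the boundary of all the nearby values. We would like to push $w$ slightly into each of them, but different values need different pushes. So we add $d+1$ blocks of variables, one per push. A coloring of the grid ensures that different values in a cluster use different blocks.

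Several ingredients are classical. Gluing separating functionals and then applying Brouwer's theorem goes back to Browder [Bro68] and Fan [Fan69]; see [GLPT26] for a recent related treatment. Interpolating vector labels to compute Kakutani fixed points appears in the work of Eaves [Eav71]. Our interpolation is the one on Kuhn's triangulation [Kuh60], written as an average in the manner of the Lovász extension [Lov83], and our coloring is the standard coloring of that triangulation. Letting extra fixed point variables do the work of a convex solver is in the spirit of [FHHH24]. What we add is the use of these ideas on raw oracle answers, and the colored blocks that recover the violations.

## 2 Preliminaries

**Notation.** Let $Q_n=[0,1]^n$. We write $\|\cdot\|$ for the Euclidean norm and $B(c,r)$ for a closed ball. Numbers are rational and written in binary. For a closed convex set $K$, let $B(K,-\delta)=\{y: B(y,\delta)\subseteq K\}$. If $K\neq\emptyset$, the projection $\Pi_K$ satisfies

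$$\langle y-\Pi_K(y),\,u-\Pi_K(y)\rangle\le 0\qquad\text{for all }u\in K. \tag{1}$$

A correspondence $F:Q_d\rightrightarrows Q_d$ always has closed convex values. It is *$L$-Hausdorff Lipschitz* if $\operatorname{dist}(w,F(p))\le L\|p-q\|$ for all $p,q$ and all $w\in F(q)$. It is *well-conditioned* if, in addition, each value contains a ball of radius $\eta$.

Consider a family of maps $M_I:Q_n\to Q_n$ indexed by strings $I$, with $n\le\operatorname{poly}(|I|)$. Call it *admissible* if $M_I(x)$ can be computed exactly from $I$ and a rational $x$ in polynomial time, and $M_I$ is $2^{\operatorname{poly}(|I|)}$-Lipschitz.

> **BROUWER Problem.**
>
> *Input:* A map $M$ from a fixed admissible family, and $\gamma\in(0,1]$.
>
> *Output:* A rational $x\in Q_n$ with $\|x-M(x)\|_\infty\le\gamma$.

**Theorem 2.1** ([Pap94, CDT09, EY10]; see also [FGHS23, Proposition D.1]). *BROUWER is in PPAD for every admissible family, and it is PPAD-hard for some admissible family.*

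## 3 Computational Complexity of Kakutani Fixed Points

### 3.1 Representing Set-valued Maps

We use the three problems of [PVZ23]. As there, the input circuit is assumed to implement an oracle for some correspondence $F$, and it can be evaluated on rational arguments in polynomial time. The input also contains $L\ge0$ and $\alpha\in(0,1]$. We do not assume that $F$ is well-conditioned.

> **KAKUTANI WITH PROJECTIONS Problem.**
>
> *Input:* A circuit for $(x,y)\mapsto\Pi_{F(x)}(y)$, and $L,\alpha$.
>
> *Output:* One of the following.
>
> **0.** Points $p,q\in Q_d$, $w\in F(q)$ and $\varepsilon>0$ with $\|\Pi_{F(p)}(w)-w\|\ge L\|p-q\|+\varepsilon$.
>
> **1.** Points $x\in Q_d$ and $z\in F(x)$ with $\|x-z\|\le\alpha$.

A *weak separation oracle* (WSO) receives $x,z\in Q_d$ and an accuracy $\delta>0$. It either *accepts*, in which case $\operatorname{dist}(z,F(x))\le\delta$, or returns a *cut*: a vector $a$ with $\|a\|_\infty=1$ and

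$$\langle a,y-z\rangle\le\delta\qquad\text{for all }y\in B(F(x),-\delta). \tag{2}$$

A *strong separation oracle* (SO) does the same with $\delta=0$. Its answers are therefore valid for every $\delta>0$ as well.

The separation problems have a further parameter $\eta\in(0,1]$. Their statement also fixes a polynomial-time approximate projection routine $\widehat\Pi^{\varepsilon}_{F(x)}(y)$ and a polynomial-time computable slack $C\ge 0$, with the following meaning.

- **(R1)** The routine returns a point of $Q_d$ within distance $\varepsilon$ of $F(x)$. It may fail instead, but only if $F(x)$ contains no ball of radius $\varepsilon$.
- **(R2)** If $F(x)$ contains a ball of radius $\eta$, any returned point is within $C\varepsilon/3$ of $\Pi_{F(x)}(y)$.

> **KAKUTANI WITH WSO / SO Problem.**
>
> *Input:* A weak or strong separation oracle for $F$, and $L,\eta,\alpha$.
>
> *Output:* One of the following.
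>
> **0a.** A point $x$ with $\operatorname{vol}F(x)\le\operatorname{vol}B(0,\eta)$ (weak case), or with $B(F(x),-\eta)=\emptyset$ (strong case).
>
> **0b.** Points $p,q$ and $\varepsilon>0$ such that $w=\widehat\Pi^{\varepsilon}_{F(q)}(q)$ and $z=\widehat\Pi^{\varepsilon}_{F(p)}(w)$ satisfy $\|z-w\|>L\|p-q\|+C\varepsilon$.
>
> **1.** A point $x$ with $\operatorname{dist}(x,F(x))\le\alpha$. The witness is a point $z$ accepted for $F(x)$ at an accuracy $\delta$ with $\|x-z\|+\delta\le\alpha$. In the strong case $\delta=0$, so $z\in F(x)$.

**Remark (conventions).** In [PVZ23] the routine is the ellipsoid method (see [GLS88]), with $C=3$ in the strong case and $C=3(1+\hat c_{d,\eta})$ in the weak case. Their weak routine may also fail by certifying 0a directly, and we then output that certificate. They leave the radius in the strong version of 0a unspecified, and we take it from the input.

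Property (R2) is what makes 0b evidence against Lipschitzness. A routine whose guarantee concerns squared distances must be run at a finer internal tolerance to meet it. We use (R2) only in the hardness proof, to exclude false violations. The inclusion holds for every routine satisfying (R1) and every $C$.

### 3.2 Two Prerequisites

The first lemma finds the balanced cluster of Section 1.2. It requires no continuity of the labels.

**Lemma 3.1 (Chain Lemma).** *Let $\tau>0$, let $N\ge 3n/\tau$ be an integer, and let $\Gamma=\{0,\frac1N,\dots,1\}^n$. Given a polynomial-time computable labeling $A:\Gamma\to[-1,1]^n$, the following task reduces in polynomial time to BROUWER. Find grid points $v^0\le\dots\le v^m$, ordered coordinatewise, with $m\le n$ and $\|v^m-v^0\|_\infty\le 1/N$, together with positive weights $\lambda_k$ summing to $1$, such that*

$$\sum_{k}\lambda_k\,\langle A(v^k),\,y-v^k\rangle\ \ge\ -\tau\qquad\text{for all }y\in Q_n. \tag{3}$$

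Any two points of this *chain* are within distance $\sqrt n/N\le\tau$. The second lemma serves only to express output 0a in terms of volume.

**Lemma 3.2.** *Let $r=(\eta/d)^d/(2d^2)$. If a closed convex set $K\subseteq Q_d$ contains no ball of radius $r$, then $\operatorname{vol}K\le\operatorname{vol}B(0,\eta)$ and $B(K,-\eta)=\emptyset$.*

Both lemmas are proved in Appendix A.

### 3.3 Kakutani's Computational Complexity

**Theorem 3.3.** *KAKUTANI with projections, with SO, and with WSO is in PPAD.*

The proof, in Appendices B.1 and B.2, applies the Chain Lemma once for each kind of oracle.

- With projections, the label of $v$ is $v-\Pi_{F(v)}(v)$.
- With separation, the label is the cut returned for $F(x)$ at a point near $x$, whose offset is read from an auxiliary block. An accepted query on the chain is a fixed point. If all queries are rejected, then for any $w$ we can name a value on the chain that is thin or far from $w$. These alternatives give outputs 0a and 0b.

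The matching lower bound is proved in Appendix B.3.

**Lemma 3.4.** *All three problems are PPAD-hard, even for well-conditioned correspondences.*

## 4 Conclusions

The inclusion of KAKUTANI in PPAD does not depend on computing a continuous selection of the correspondence. Interpolating the cuts of the oracle is enough. We leave two questions.

- Our BROUWER instance has dimension $d(d+2)$. Can the same violations be recovered in dimension $O(d)$, still with one separation query per grid point?
- We have not revisited the applications of [PVZ23] to concave games and Walrasian equilibria. Can they be derived from the Chain Lemma directly, violations included?

## A Proofs of the Two Prerequisites

**Proof of Lemma 3.1.** For $x\in Q_n$ and $t\in[0,1)$, round $x$ to the grid coordinatewise and average the labels:

$$[x]_t=\tfrac1N\lfloor Nx+t\mathbf 1\rfloor\in\Gamma,\qquad \bar A(x)=\int_0^1A([x]_t)\,dt .$$

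We have $\|[x]_t-x\|_\infty\le1/N$. As $t$ grows, each coordinate of $[x]_t$ rises at most once, by $1/N$. So $[x]_t$ runs through a chain $v^0\le\dots\le v^m$ of the required shape. If $\lambda_k$ is the time spent at $v^k$, then $\bar A(x)=\sum_k\lambda_kA(v^k)$. The chain and the weights are found by sorting the fractional parts of the $Nx_i$.

The $i$-th coordinates of $[x]_t$ and $[x']_t$ differ on a set of $t$ of measure at most $N|x_i-x_i'|$. Hence $\|\bar A(x)-\bar A(x')\|_\infty\le2N\|x-x'\|_1$. Projection onto a cube is coordinatewise clipping, so the maps

$$M(x)=\Pi_{Q_n}\big(x-\bar A(x)\big)$$

form an admissible family.

Let $x$ solve BROUWER with $\gamma=1/N$. Take the chain and weights of $x$, and put $u=M(x)$. For every $y\in Q_n$, inequality (1) gives

$$\langle\bar A(x),y-u\rangle\ \ge\ \langle x-u,y-u\rangle\ \ge\ -n/N .$$

Also $\|u-v^k\|_\infty\le2/N$, so $\sum_k\lambda_k\langle A(v^k),u-v^k\rangle\ge-2n/N$. Adding the two inequalities gives (3). ∎

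**Proof of Lemma 3.2.** The second assertion holds because $r\le\eta$. For the first, put $s=dr$. The convex hull of the $2d$ points $y\pm se_i$ contains $B(y,r)$. So every $y\in K$ has $y+se\notin K$ for some $e\in\{\pm e_1,\dots,\pm e_d\}$.

For a fixed $e$, the set of such $y$ meets each line parallel to $e$ in an interval of length at most $s$. It lies in $Q_d$, so its volume is at most $s$. Thus $\operatorname{vol}K\le2ds=(\eta/d)^d$. This is the volume of the cube $[0,\eta/d]^d\subseteq B(0,\eta)$. ∎

## B Omitted Proofs of Section 3: Inclusion & Hardness of KAKUTANI in PPAD

### B.1 Inclusion with Projections

Apply Lemma 3.1 with

$$n=d,\qquad \tau=\frac{\alpha^2}{d(L+2)},\qquad N=\lceil3d/\tau\rceil,\qquad A(v)=v-\Pi_{F(v)}(v).$$

If a point $v$ of the chain has $\|A(v)\|\le\alpha$, then $v$ and $\Pi_{F(v)}(v)$ form output 1.

Otherwise let $q=v^0$ and $w=\Pi_{F(q)}(q)$. By (3), some point $p$ of the chain has $\langle A(p),w-p\rangle\ge-\tau$. Let $z=\Pi_{F(p)}(w)$. Since $z\in F(p)$, inequality (1) gives $\langle A(p),z-p\rangle\le-\|A(p)\|^2\le-\alpha^2$. Subtracting,

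$$d\,\|w-z\|\ \ge\ \langle A(p),w-z\rangle\ \ge\ \alpha^2-\tau\ \ge\ d(L+1)\tau .$$

As $\|p-q\|\le\tau$, we get $\|w-z\|\ge L\|p-q\|+\tau$, which is output 0. ∎

### B.2 Inclusion with Weak or Strong Separation

Take $r$ from Lemma 3.2 and set

$$\rho=\frac{\alpha}{2d},\qquad\tau=\frac{\rho r}{L+C+5},\qquad n=d(d+2),\qquad N=\lceil 3n/\tau\rceil .$$

These numbers have polynomial length, and $\tau\le\min\{r,\alpha/2\}$.

**Step 1: The labels.** Write a point of $Q_n$ as $v=(x,y_0,\dots,y_d)$ with all blocks in $Q_d$, and call $x$ its *base*. For $j\in\{0,\dots,d\}$ define the linear map

$$T_j(v)=(1-\rho)x+\rho y_j\in Q_d .$$

The *color* of a grid point $v$ is $j=N\langle\mathbf 1,x\rangle \bmod (d+1)$. To label $v$, query the oracle for $F(x)$ at $T_j(v)$ with accuracy $\tau$.

- If the oracle accepts, set $A(v)=0$.
- If it returns a cut $a$, set $A(v)=T_j^{\top}a$. This vector has $(1-\rho)a$ in block $x$, has $\rho a$ in block $y_j$, and is zero elsewhere.

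In the second case,

$$\langle A(v),v'-v\rangle=\langle a,\,T_j(v')-T_j(v)\rangle\qquad\text{for all }v'\in Q_n. \tag{4}$$

Apply Lemma 3.1 to these labels. Let $x^k$ be the base of $v^k$, and let $z^k$ be its query point.

*Points of the chain with the same color have the same base.* Indeed, the bases are coordinatewise nondecreasing along the chain, and the integer $N\langle\mathbf 1,x^k\rangle$ rises by at most $d$ in total. Equal colors therefore force equal sums, and hence equal bases.

**Step 2: Some query is accepted.** If $z^k$ is accepted, then $x^k$ and $z^k$ form output 1, because $\|x^k-z^k\|\le\rho\sqrt d\le\alpha/2$ and $\tau\le\alpha/2$. With a strong oracle, $z^k\in F(x^k)$.

**Step 3: All queries are rejected.** Let $a^k$ be the cut returned at $v^k$.

**Claim.** *Given any rational $w\in Q_d$, we can find in polynomial time a base $p$ on the chain such that $F(p)$ contains no ball of radius $r$, or $\operatorname{dist}(w,F(p))>(L+C+1)\tau$.*

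*Proof.* For each color $j$ that occurs on the chain, define an affine function of $c\in Q_d$ by

$$\ell_j(c)=\sum_{k:\ v^k\text{ has color }j}\lambda_k\Big(\big\langle a^k,\,(1-\rho)w+\rho c-z^k\big\rangle+\tau\Big).$$

Apply (3) at the point $(w,c_0,\dots,c_d)$ and use (4). This gives $\sum_j\ell_j(c_j)\ge0$ for all $c_0,\dots,c_d\in Q_d$. The $c_j$ can be chosen independently, so some $\ell_j$ is nonnegative on all of $Q_d$. We find such a $j$ by minimizing each $\ell_j$ coordinate by coordinate. Let $p$ be the common base of the chain points of color $j$.

Suppose that $B(c,r)\subseteq F(p)$ and that some $w'\in F(p)$ has $\|w-w'\|\le(L+C+1)\tau$. By convexity, $F(p)$ contains the ball of radius $\rho r=(L+C+5)\tau$ around $(1-\rho)w'+\rho c$. Hence

$$B(u,4\tau)\subseteq F(p),\qquad\text{where } u=(1-\rho)w+\rho c .$$

Let $v^k$ have color $j$. Then $a^k$ is a cut for $F(p)$, and $u+3\tau a^k/\|a^k\|$ lies in $B(F(p),-\tau)$. By (2) and $\|a^k\|\ge1$,

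$$\langle a^k,u-z^k\rangle\ \le\ \tau-3\tau\|a^k\|\ \le\ -2\tau .$$

So every term of $\ell_j(c)$ is negative, contradicting the choice of $j$. ∎

**Step 4: Writing down the violation.** Let $q=x^0$ and $w=\widehat\Pi^{\tau}_{F(q)}(q)$. Obtain $p$ from the Claim, and let $z=\widehat\Pi^{\tau}_{F(p)}(w)$. There are three cases.

- One of the two calls fails. By (R1), its set contains no ball of radius $\tau$, and hence none of radius $r$. Lemma 3.2 gives output 0a.
- We have $\|z-w\|>L\|p-q\|+C\tau$. This is output 0b.
- Otherwise, (R1) and $\|p-q\|\le\tau$ give $\operatorname{dist}(w,F(p))\le\|w-z\|+\tau\le(L+C+1)\tau$. By the Claim, $F(p)$ contains no ball of radius $r$. So $p$ is output 0a, by Lemma 3.2.

Every solution of the BROUWER instance thus yields a valid output in polynomial time. Outputs 0b and 1 can be checked directly. For 0a, the weighted chain is a polynomial-size witness: a verifier checks its shape and the affine inequality (3), and repeats Steps 3 and 4. Together with Theorem 2.1 and Appendix B.1, this proves Theorem 3.3. ∎

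**Remark.** If $F$ is well-conditioned, the conclusion of the Claim is false for every $w\in F(x^0)$. The reduction then always ends in Step 2, without calling the routine. The proof also covers the Hölder variant of [PVZ23], in which $L\|p-q\|^{\theta}$ replaces $L\|p-q\|$ for a fixed $\theta>0$. It suffices to enlarge $N$ so that $(\sqrt n/N)^{\theta}\le\tau$.

### B.3 Hardness

**Proof of Lemma 3.4.** Let $M:Q_d\to Q_d$ and $\gamma$ be an instance of BROUWER from the hard family, and let $L$ bound the Lipschitz constant of $M$. Put

$$s=\gamma/2,\qquad F(x)=(1-s)M(x)+[0,s]^d\subseteq Q_d,\qquad\alpha=s,\qquad\eta=s/4 .$$

Projection onto the box $F(x)$ is coordinatewise clipping. It also gives both separation oracles: accept $z$ exactly when $\|z-\Pi_{F(x)}(z)\|^2\le\delta^2$, and otherwise return $z-\Pi_{F(x)}(z)$ scaled to unit $\ell_\infty$ norm. This is a valid cut by (1).

The values of $F$ are translates of one box, so $F$ is $L$-Hausdorff Lipschitz. Each value contains a ball of radius $2\eta$. This excludes outputs 0 and 0a. For the points in 0b, two applications of (R2) give

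$$\|z-w\|\ \le\ \operatorname{dist}(w,F(p))+C\varepsilon/3\ \le\ L\|p-q\|+2C\varepsilon/3,$$

so 0b is excluded as well.

Every solution is therefore a point $x$ with $\operatorname{dist}(x,F(x))\le s$. Each point of $F(x)$ is within $s$ of $M(x)$ in the $\ell_\infty$ norm, so $\|x-M(x)\|_\infty\le2s=\gamma$. ∎
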